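\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Facility Location with Unreliable Sites:\\
constant ratios by dependent rounding of demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study metric facility location when every open facility fails independently, with a probability that depends on its site. We give a randomized $2.48$-approximation algorithm for Reliable Facility Location, and a randomized $7.5$-approximation algorithm for Reliable $k$-Median that never opens more than $k$ facilities. As far as we know, these are the first constant ratios for arbitrary site-dependent probabilities. Earlier guarantees assumed one common probability.

The method adapts the combination of laminar clustering and dependent rounding that Byrka, Srinivasan and Swamy introduced for fault-tolerant facility location. We round the demands instead of the facility openings. This yields a tree-structured objective that bounds the true one from above, exceeds it only by a constant factor in expectation, and can be minimized by dynamic programming.
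\end{abstract}

\section{Introduction}

Let $\F$ be a set of facilities and $\D$ a set of clients in a common metric $d$, where distinct elements may lie at distance zero. Facility $i$ has an opening cost $f_i\ge0$ and a \emph{failure probability} $q_i\in[0,1]$. Client $j$ has a demand $w_j>0$ and a penalty $\pi_j>0$. All numbers are rational and written in binary. We open a set $S\subseteq\F$ at cost $f(S)=\sum_{i\in S}f_i$, and afterwards the facilities fail independently. Each client uses the nearest open facility that has survived, or pays its penalty if that is cheaper. The expected service cost is thus
\[
C(S)=\sum_{j\in\D}w_j\,\E[Z_j(S)],\qquad
Z_j(S)=\min\Bigl\{\pi_j,\ \min_{i\in S,\ i\text{ survives}}d(i,j)\Bigr\},
\]
where a minimum over the empty set is infinite. \emph{Reliable Facility Location} (RFL) asks to minimize $f(S)+C(S)$. \emph{Reliable $k$-Median} asks to minimize $C(S)$ subject to $|S|\le k$. We place no limit on the number of backup facilities of a client.

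These are the basic models of location under the risk of disruptions. They go back to Drezner~\cite{Drezner} and were developed by Snyder \& Daskin~\cite{SD}, Berman et al.~\cite{BKM} and Cui et al.~\cite{COS}, mostly through exact methods and heuristics. When all $q_i$ are equal, Shen et al.~\cite{SZZ} gave a $4$-approximation algorithm for RFL. In that case a client pays a decreasing weighted average of its distances to the nearest open facilities. For $k$-median objectives of this kind, without penalties, Byrka et al.~\cite{BSkS} obtained the ratio $93$ by a reduction to fault-tolerant $k$-median~\cite{HHLLS}. For site-dependent probabilities we know of no earlier constant ratio for either problem. The failure-free special cases give the hardness bounds $1.463$~\cite{GK} and $1+2/e$~\cite{JMS}; see the recent preprints~\cite{HMM,OpenAI} for algorithms in those special cases.

We show that both problems admit constant ratios for arbitrary $q_i$. Our main algorithm handles opening costs and the cardinality bound together. It returns a set $S$ with $|S|\le k$ such that
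\[
\E[f(S)+C(S)]\le f(S^*)+7.5\,C(S^*)\qquad\text{for every $S^*$ with $|S^*|\le k$.}
\]
This is a $7.5$-approximation for Reliable $k$-Median, and a greedy second phase turns it into a $2.48$-approximation for RFL.

Our starting point is the algorithm of Byrka, Srinivasan \& Swamy~\cite{BSS} for fault-tolerant facility location. They build a laminar family of clusters, in order of increasing radius, so that one family serves clients with very different needs. Dependent rounding~\cite{Srinivasan} then preserves each opening variable in expectation and the total opening of each cluster. This controls the \emph{number} of open facilities near a client. For us the number is not enough, since exchanging a single facility for a less reliable one can multiply the cost by an unbounded factor.

We therefore apply their scheme to the other side of the problem. The cost $C(S)$ is a product in the facilities, but it is linear in the demands. We split every demand over the balls around its client and round these weights, scale by scale, until the balls that keep a positive weight lie in disjoint clusters. Weight moves only between nearby balls, and all marginals are preserved. The outcome, Theorem~\ref{thm:surrogate}, plays the role of a probabilistic tree embedding. It loses a constant factor, whereas an embedding of the metric itself loses $\Theta(\log n)$ on $n$ points~\cite{Bartal,FRT}.

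Several other ingredients are known. Moving demand to well-separated representatives is due to Charikar et al.~\cite{CGTS}, and our choice of representatives is a weighted form of the pivot rule of Ailon et al.~\cite{ACN}. Randomly shifted geometric radii were used for median problems by Krishnaswamy et al.~\cite{KLS}, and forests of balls with geometric radii for center problems by Bajpai et al.~\cite{BCCN}. The dynamic program extends the usual one for medians on trees~\cite{Tamir}. The second phase is the greedy augmentation of~\cite{GK,CG,MYZ}.

\section{Dependent rounding}
\label{sec:round}

The rounding of~\cite{Srinivasan} shifts value between the entries of a vector so that every entry keeps its expectation. We need a version in which value may move only between specified pairs of entries.

Let $V$ be a finite set with weights $W_b>0$, and let $\sim$ be a reflexive and symmetric relation on $V$. We say that $b$ and $p$ \emph{conflict} if $b\sim p$. Start with $U=V$, and repeat the following until $U$ is empty:
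\begin{enumerate}
\item draw $p\in U$ with probability proportional to $W_p$, and call it a \emph{pivot};
\item for every $b\in U$ with $b\sim p$, set $\sigma(b)=p$ and delete $b$ from $U$.
\end{enumerate}
The rounded weights are $\hat W_p=\sum_{b:\,\sigma(b)=p}W_b$. In particular, $\hat W_p=0$ unless $p$ is a pivot.

\begin{theorem}
\label{thm:round}
The procedure has the following properties.
\begin{description}
\item[(P1): marginals.] $\E[\hat W_p]=W_p$ for every $p\in V$.
\item[(P2): local sum-preservation.] The whole weight of each $b\in V$ goes to one pivot $\sigma(b)$, and $\sigma(b)\sim b$.
\item[(P3): separation.] No two distinct pivots conflict.
\end{description}
\end{theorem}

The short proof is in Appendix~\ref{app:round}.

\section{Algorithm}

\subsection{Formulation by balls}
\label{sec:balls}

For $T\subseteq\F$ let $q(T)=\prod_{i\in T}q_i$ be the probability that all of $T$ fails, with $q(\emptyset)=1$. Enlarging $T$ cannot increase $q(T)$. Let $B(j,t)=\{i\in\F: d(i,j)\le t\}$. For $0\le t<\pi_j$ we have $\Pr[Z_j(S)>t]=q(S\cap B(j,t))$, and hence
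\begin{equation}
\label{eq:integral}
C(S)=\sum_{j\in\D}w_j\int_0^{\pi_j}q(S\cap B(j,t))\,dt .
\end{equation}

For a client $j$, let $0=u_{j,0}<u_{j,1}<\dots<u_{j,m_j}=\pi_j$ be the numbers $0$, $\pi_j$, and all distances $d(i,j)$ that lie between them. The variable $Z_j(S)$ takes only these values. The integrand in~\eqref{eq:integral} is constant between consecutive ones, so $C(S)$ can be evaluated in polynomial time.

A \emph{request} is a pair $b=(j,r)$ with $0\le r<m_j$. Its \emph{radius} is $u_b=u_{j,r}$ and its \emph{ball} is $B_b=B(j,u_b)$. We call the request \emph{empty} if $B_b=\emptyset$.

\subsection{Scaling}
\label{sec:scaling}

Multiply all distances, penalties and opening costs by a common factor, so that every penalty and every positive distance exceeds $5$. Let $N=10^4$, and fix rational constants $\theta_1,\dots,\theta_N$ with
\[
4^{s/N}\le\theta_s\le(1+1/N)\,4^{s/N}.
\]
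Draw $s\in\{1,\dots,N\}$ uniformly at random, and put $t_\ell=\theta_s4^\ell$ for all integers $\ell$. Note that $t_0<5$.

The \emph{level} of a number $u>0$ is the least $\ell$ with $t_\ell\ge u$, and we write $\tau(u)$ for this $t_\ell$. The number $0$ has level $0$, and $\tau(0)=0$. The level of a request is the level of its radius. So the requests of level $0$ are exactly those of radius $0$, and all others have a positive level. The largest level $L$ of a request is polynomial in the input size.

Define the strictly increasing function
\[
\rho(u)=u+(3+4^{-5})\,\tau(u).
\]
A request of radius $u$ will be served within distance $\rho(u)$. Accordingly, we give the request $b=(j,r)$ the weight
\[
W_b=w_j\bigl(\rho(u_{j,r+1})-\rho(u_{j,r})\bigr)>0 .
\]
Let $W_\emptyset$ be the total weight of the empty requests. They take no part in the clustering.

\subsection{Clustering}
\label{sec:clustering}

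We construct partitions $\PP_\ell$ of $\F$, each obtained by merging parts of the previous one. Their parts are the \emph{clusters}, and together they form a laminar family. For $\ell<0$, the partition $\PP_\ell$ consists of singletons. For $\ell=0,1,\dots,L$ we do the following.
\begin{enumerate}
\item Let $V_\ell$ be the set of nonempty requests of level $\ell$. For $b\in V_\ell$, let $K_b$ be the union of the parts of $\PP_{\ell-1}$ that meet $B_b$.
\item Declare $b\sim p$ if $K_b\cap K_p\ne\emptyset$. Round the weights on $V_\ell$ as in Section~\ref{sec:round}, with fresh randomness.
\item Let $\PP_\ell$ consist of the sets $K_p$ of the pivots $p\in V_\ell$, together with the parts of $\PP_{\ell-1}$ that lie in none of them. By (P3), this is a partition.
\item For each pivot $p\in V_\ell$, let its \emph{region} $R_p$ be the union of the parts of $\PP_{\ell-6}$ that meet $B_p$.
\end{enumerate}
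Since $\PP_{\ell-6}$ refines $\PP_{\ell-1}$, every pivot satisfies
\begin{equation}
\label{eq:sandwich}
B_p\subseteq R_p\subseteq K_p .
\end{equation}
The requests sent to $p$ will rely on the facilities of $R_p$. This set reaches hardly further than the ball $B_p$, which keeps distances short. On the other hand, it cuts clusters of only five levels, which keeps the next step tractable.

\subsection{Opening of facilities by dynamic programming}
\label{sec:opening}

The rounded weights define the \emph{surrogate cost}
\[
\hat C(S)=W_\emptyset+\sum_{p\text{ pivot}}\hat W_p\;q(S\cap R_p).
\]
It can be minimized almost exactly by working up the laminar family.

\begin{lemma}
\label{lem:dp}
In polynomial time one can find a set $S$ with $|S|\le k$ such that, for all $S^*\subseteq\F$ with $|S^*|\le k$,
\[
f(S)+\hat C(S)\le f(S^*)+\Bigl(1+\frac1{4000}\Bigr)\hat C(S^*).
\]
\end{lemma}

The reason is that a small relative error in $q(T)$ is a small additive error in $\ln(1/q(T))$, and this logarithm is either infinite or bounded by the input size. Appendix~\ref{app:dp} gives the proof.

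\section{Analysis}

We compare $\hat C$ with $C$ in both directions. Property (P2) will show that the surrogate never underestimates the cost of a solution. Property (P1) will show that, on average, it does not overestimate it by much.

\subsection{Distances}

\begin{lemma}
\label{lem:diam}
Every part of $\PP_\ell$ has diameter at most $4t_\ell$.
\end{lemma}
\begin{proof}
We use induction on $\ell$; the claim is trivial for $\ell<0$. Parts inherited from $\PP_{\ell-1}$ satisfy the bound. In a new part $K_p$, every facility is within $4t_{\ell-1}=t_\ell$ of a facility of $B_p$, and $B_p$ has diameter at most $2t_\ell$. \qed
\end{proof}

\begin{lemma}
\label{lem:reach}
If $b$ is a nonempty request of client $j$, then $R_{\sigma(b)}\subseteq B(j,\rho(u_b))$.
\end{lemma}
\begin{proof}
Let $\ell$ be the level of $b$ and let $p=\sigma(b)$. By (P2), the sets $K_b$ and $K_p$ intersect. Both are unions of parts of $\PP_{\ell-1}$, so one such part contains a facility $i_1\in B_b$ and a facility $i_2\in B_p$. Any $i\in R_p$ shares a part of $\PP_{\ell-6}$ with some $i_3\in B_p$. For $\ell\ge1$, Lemma~\ref{lem:diam} gives
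\begin{align*}
d(j,i)&\le d(j,i_1)+d(i_1,i_2)+d(i_2,i_3)+d(i_3,i)\\
&\le u_b+4t_{\ell-1}+2t_\ell+4t_{\ell-6}
= u_b+(3+4^{-5})\,t_\ell=\rho(u_b).
\end{align*}
For $\ell=0$, both balls have radius $0$ and both parts are singletons, so all four distances are zero. \qed
\end{proof}

\begin{lemma}
\label{lem:shift}
For every $u\ge0$ we have $\E[\rho(u)]\le7.4972\,u$.
\end{lemma}
\begin{proof}
Let $u>0$, and suppose first that $\theta_s=4^{s/N}$ for all $s$. As $s$ varies, $\tau(u)$ runs through the $N$ smallest integer powers of $4^{1/N}$ that are at least $u$. The $r$-th of them is at most $4^{r/N}u$. Passing to the actual $\theta_s$ increases $\tau(u)$ by a factor of at most $1+1/N$. Therefore
\[
\frac{\E[\tau(u)]}{u}\le\Bigl(1+\frac1N\Bigr)\frac1N\sum_{r=1}^N4^{r/N}
\le\Bigl(1+\frac1N\Bigr)4^{1/N}\int_0^14^x\,dx<2.165,
\]
since the integral equals $3/\ln4$. Finally, $1+(3+4^{-5})\cdot2.165<7.4972$. \qed
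\end{proof}

\subsection{The surrogate cost}

\begin{theorem}
\label{thm:surrogate}
For every outcome of the random choices and every $S\subseteq\F$, we have $C(S)\le\hat C(S)$. For every fixed $S\subseteq\F$, we have $\E[\hat C(S)]\le7.4972\,C(S)$.
\end{theorem}
\begin{proof}
Since $\rho(0)=0$ and $\rho(\pi_j)\ge\pi_j$, the intervals $[\rho(u_{j,r}),\rho(u_{j,r+1}))$ cover $[0,\pi_j)$. The integrand in~\eqref{eq:integral} is nonnegative and nonincreasing in $t$, so
\[
C(S)\le\sum_{b=(j,r)}W_b\;q\bigl(S\cap B(j,\rho(u_b))\bigr).
\]
The term of an empty request is at most $W_b$. By Lemma~\ref{lem:reach}, the term of any other request is at most $W_b\,q(S\cap R_{\sigma(b)})$. Grouping these terms by pivot proves the first claim.

Now fix $S$. By~\eqref{eq:sandwich},
\[
\hat C(S)\le W_\emptyset+\sum_{\ell=0}^L\sum_{p\in V_\ell}\hat W_p\;q(S\cap B_p).
\]
The numbers $q(S\cap B_p)$ are not random. Condition on $s$ and on the rounding at the levels below $\ell$. This fixes $V_\ell$, its weights and its conflicts, so by (P1) the conditional expectation of $\hat W_p$ is $W_p$ for each $p\in V_\ell$. The weight $W_p$ depends only on $s$. As $q(S\cap B_b)=1$ for an empty request, we get
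\begin{align*}
\E[\hat C(S)\mid s]&\le\sum_bW_b\;q(S\cap B_b)\\
&=\sum_{j\in\D}w_j\sum_{r=0}^{m_j-1}\bigl(\rho(u_{j,r+1})-\rho(u_{j,r})\bigr)\Pr[Z_j(S)>u_{j,r}]\\
&=\sum_{j\in\D}w_j\sum_{r=0}^{m_j}\rho(u_{j,r})\Pr[Z_j(S)=u_{j,r}].
\end{align*}
The probabilities here refer only to the failures and do not depend on $s$. Averaging over $s$ and applying Lemma~\ref{lem:shift} to each $\rho(u_{j,r})$ gives the bound $7.4972\sum_jw_j\E[Z_j(S)]$. \qed
\end{proof}

\subsection{Calculation}

The complete algorithm, which we call MEDIAN, is as follows:
\begin{enumerate}
\item form the requests (Section~\ref{sec:balls});
\item draw the radii and compute the weights (Section~\ref{sec:scaling});
\item round the weights and build the clusters (Section~\ref{sec:clustering});
\item return the set $S$ of Lemma~\ref{lem:dp}.
\end{enumerate}

\begin{theorem}
\label{thm:median}
MEDIAN runs in polynomial time and opens at most $k$ facilities. For every $S^*\subseteq\F$ with $|S^*|\le k$, its output satisfies
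\[
\E[f(S)+C(S)]\le f(S^*)+7.5\,C(S^*).
\]
In particular, it is a $7.5$-approximation algorithm for Reliable $k$-Median.
\end{theorem}
\begin{proof}
There are polynomially many requests and levels, so the running time is polynomial. The first part of Theorem~\ref{thm:surrogate} holds for all sets at once, and so applies to the output. With Lemma~\ref{lem:dp} it gives
\[
f(S)+C(S)\le f(S)+\hat C(S)\le f(S^*)+1.00025\,\hat C(S^*).
\]
Take expectations, and apply the second part of Theorem~\ref{thm:surrogate} to the fixed set $S^*$. It remains to note that $1.00025\cdot7.4972<7.5$. \qed
\end{proof}

Theorem~\ref{thm:median} loses nothing on the opening cost. When there is no cardinality bound, we can therefore spend more on facilities and lower the service cost. Let $\delta=4.392$. The algorithm LOCATION is as follows:
\begin{enumerate}
\item run MEDIAN with $k=|\F|$ and opening costs $\delta f_i$;
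\item add all facilities of cost zero, call the result $S_0$, and set $S=S_0$;
\item while some $i\notin S$ has $(C(S)-C(S\cup\{i\}))/f_i>1$, add to $S$ a facility that maximizes this ratio;
\item return $S$.
\end{enumerate}
The next lemma is the standard estimate for greedy augmentation~\cite{CG,MYZ}. Because our service cost differs from the classical one, we prove it in Appendix~\ref{app:greedy}.

\begin{lemma}
\label{lem:greedy}
For every $S^*\subseteq\F$, the output of LOCATION satisfies
\[
f(S)+C(S)\le\frac{\delta f(S_0)+C(S_0)}{\delta}+f(S^*)\ln\delta+\Bigl(1-\frac1\delta\Bigr)C(S^*).
\]
\end{lemma}

\begin{theorem}
LOCATION is a $2.48$-approximation algorithm for RFL.
\end{theorem}
\begin{proof}
Let $S^*$ be optimal. Step 2 increases neither cost, so Theorem~\ref{thm:median} gives $\E[\delta f(S_0)+C(S_0)]\le\delta f(S^*)+7.5\,C(S^*)$. By Lemma~\ref{lem:greedy},
\[
\E[f(S)+C(S)]\le(1+\ln\delta)\,f(S^*)+\Bigl(1+\frac{6.5}{\delta}\Bigr)C(S^*).
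\]
For $\delta=4.392$, both coefficients are below $2.48$. \qed
\end{proof}

\noindent\textbf{Concluding remarks.}
Theorem~\ref{thm:surrogate} holds for any joint distribution of failures, if $q(T)$ denotes the probability that all of $T$ fails. Independence enters the analysis through Lemma~\ref{lem:dp}, and some such assumption is needed. Indeed, take a Set Cover instance, and put one client and one facility per set at a single point. Draw an element uniformly, and let exactly the sets containing it survive. Then $C(S)=0$ if and only if $S$ is a cover, so the correlated $k$-median problem has no finite ratio unless $\mathrm{P}=\mathrm{NP}$ (for randomized algorithms, $\mathrm{RP}=\mathrm{NP}$).

Our ratios do not match the known lower bounds, and the running time is a polynomial of high degree. We leave open the exact approximation thresholds of the two problems.

\begin{thebibliography}{99}

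\bibitem{ACN} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM}, 55(5), 2008.

\bibitem{BCCN} T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani. Revisiting priority $k$-center: fairness and outliers. In \emph{ICALP}, 2021.

\bibitem{Bartal} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem{BKM} O.~Berman, D.~Krass, and M.~B.~C. Menezes. Facility reliability issues in network $p$-median problems: strategic centralization and co-location effects. \emph{Oper. Res.}, 55(2), 2007.

\bibitem{BSkS} J.~Byrka, P.~Skowron, and K.~Sornat. Proportional approval voting, harmonic $k$-median, and negative association. In \emph{ICALP}, 2018.

\bibitem{BSS} J.~Byrka, A.~Srinivasan, and C.~Swamy. Fault-tolerant facility location: a randomized dependent LP-rounding algorithm. In \emph{IPCO}, 2010.

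\bibitem{CG} M.~Charikar and S.~Guha. Improved combinatorial algorithms for facility location problems. \emph{SIAM J. Comput.}, 34(4), 2005.

\bibitem{CGTS} M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.

\bibitem{COS} T.~Cui, Y.~Ouyang, and Z.-J.~M. Shen. Reliable facility location design under the risk of disruptions. \emph{Oper. Res.}, 58(4), 2010.

\bibitem{Drezner} Z.~Drezner. Heuristic solution methods for two location problems with unreliable facilities. \emph{J. Oper. Res. Soc.}, 38(6), 1987.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem{GK} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms}, 31(1), 1999.

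\bibitem{HHLLS} M.~Hajiaghayi, W.~Hu, J.~Li, S.~Li, and B.~Saha. A constant factor approximation algorithm for fault-tolerant $k$-median. \emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{HMM} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.

\bibitem{JMS} K.~Jain, M.~Mahdian, and A.~Saberi. A new greedy approach for facility location problems. In \emph{STOC}, 2002.

\bibitem{KLS} R.~Krishnaswamy, S.~Li, and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In \emph{STOC}, 2018.

\bibitem{MYZ} M.~Mahdian, Y.~Ye, and J.~Zhang. Approximation algorithms for metric facility location problems. \emph{SIAM J. Comput.}, 36(2), 2006.

\bibitem{OpenAI} OpenAI. The approximation threshold for metric $k$-median. Preprint, September 2026.

\bibitem{SZZ} Z.-J.~M. Shen, R.~L. Zhan, and J.~Zhang. The reliable facility location problem: formulations, heuristics, and approximation algorithms. \emph{INFORMS J. Comput.}, 23(3), 2011.

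\bibitem{SD} L.~V. Snyder and M.~S. Daskin. Reliability models for facility location: the expected failure cost case. \emph{Transp. Sci.}, 39(3), 2005.

\bibitem{Srinivasan} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. In \emph{FOCS}, 2001.

\bibitem{Tamir} A.~Tamir. An $O(pn^2)$ algorithm for the $p$-median and related problems on tree graphs. \emph{Oper. Res. Lett.}, 19(2), 1996.

\end{thebibliography}

\appendix
\begin{center}
\Large\textbf{Appendix}
\end{center}

\section{Proof of the rounding properties}
\label{app:round}

\begin{proof}
\textbf{(For Theorem~\ref{thm:round})}
Each iteration deletes at least its pivot, so the procedure terminates, and (P2) holds by construction. Everything that conflicts with a pivot is gone before the next pivot is drawn, which gives (P3).

For (P1), let $U_r$ be the set $U$ at the start of iteration $r$, and let $W(U_r)$ be its total weight. Set $U_r=\emptyset$ after termination. For conflicting $b$ and $p$, possibly equal, define
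\[
\kappa(b,p)=\sum_{r=1}^{|V|}\E\left[\frac{\mathbf 1\{b\in U_r\text{ and }p\in U_r\}}{W(U_r)}\right],
\]
where $0/0=0$. Clearly $\kappa(b,p)=\kappa(p,b)$. We have $\sigma(b)=p$ exactly when $p$ is drawn in an iteration in which $b$ is still present. Hence $\Pr[\sigma(b)=p]=W_p\,\kappa(b,p)$, and
\[
\E[\hat W_p]=\sum_{b\sim p}W_b\,W_p\,\kappa(b,p)
=W_p\sum_{b\sim p}\Pr[\sigma(p)=b]=W_p .
\]
\qed
\end{proof}

\section{Minimizing the surrogate cost}
\label{app:dp}

\begin{proof}
\textbf{(For Lemma~\ref{lem:dp})}
We first discretize the probabilities. Let $n=|\F|$ and $\eta=1/(8000n)$. If $q_i>0$, let $a_i$ be the largest integer with $(1+\eta)^{-a_i}\ge q_i$. Then $0\le a_i\le2\ln(1/q_i)/\eta$, which is polynomial in the input size. If $q_i=0$, let $a_i=\infty$. Put
\[
a(T)=\sum_{i\in T}a_i,\qquad \tilde q(T)=(1+\eta)^{-a(T)},
\]
with $\tilde q(T)=0$ when $a(T)=\infty$. The function $a$ takes polynomially many values, and each $\tilde q(T)$ has polynomially many bits. Moreover,
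\[
q(T)\le\tilde q(T)\le(1+\eta)^n q(T)\le\Bigl(1+\frac1{4000}\Bigr)q(T).
\]
Define $\tilde C$ like $\hat C$, with $\tilde q$ in place of $q$. Then $\hat C\le\tilde C\le(1+\frac1{4000})\hat C$, so it suffices to minimize $f(S)+\tilde C(S)$ exactly over $|S|\le k$.

Add a last partition $\PP_{L+1}=\{\F\}$. Let $R^m$ be the union of the regions of the pivots of level $m$, with $R^m=\emptyset$ for $m>L$. We use two facts.
\begin{enumerate}
\item[(a)] If $p$ is a pivot of level $\ell$, then $K_p\cap R^\ell=R_p$. This follows from~\eqref{eq:sandwich}, because the sets $K_p$ of the pivots of one level are disjoint.
\item[(b)] Each part of $\PP_{\ell-1}$ is contained in $R^{\ell+5}$ or disjoint from it. Indeed, every region of level $\ell+5$ is a union of such parts.
\end{enumerate}

For $-1\le\ell\le L+1$, a part $X\in\PP_\ell$ and a set $T\subseteq X$, define the \emph{signature} and the \emph{value}
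\begin{align*}
\mathrm{sig}_\ell(T)&=\bigl(|T|,\ a(T),\ a(T\cap R^{\ell+1}),\dots,a(T\cap R^{\ell+5})\bigr),\\
\mathrm{val}_{\ell,X}(T)&=f(T)+\sum_{\substack{p\text{ pivot of level}\le\ell\\ K_p\subseteq X}}\hat W_p\;\tilde q(T\cap R_p).
\end{align*}
There are polynomially many signatures. For each $\ell$ and $X\in\PP_\ell$ we compute a table that stores, for every attainable signature, a subset of $X$ of least value with that signature. For $\ell=-1$ the parts are singletons, and the tables are immediate.

Now let $\ell\ge0$, and let $X\in\PP_\ell$ be the union of $X_1,\dots,X_g\in\PP_{\ell-1}$. For $T\subseteq X$ write $T_r=T\cap X_r$, and consider the longer vector
\[
\mathrm{ext}(T)=\bigl(|T|,\ a(T),\ a(T\cap R^{\ell}),\dots,a(T\cap R^{\ell+5})\bigr).
\]
It is additive: $\mathrm{ext}(T)=\sum_r\mathrm{ext}(T_r)$. The vector $\mathrm{ext}(T_r)$ consists of $\mathrm{sig}_{\ell-1}(T_r)$ and one further entry. By (b), that entry is $a(T_r)$ or $0$, and which case applies depends only on $X_r$. So $\mathrm{ext}(T)$ is determined by the signatures of $T_1,\dots,T_g$.

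For a pivot $p$ of level below $\ell$ with $K_p\subseteq X$, the set $K_p$ lies in exactly one $X_r$, and so does $R_p$. Together with (a), this gives
\begin{equation}
\label{eq:recurrence}
\mathrm{val}_{\ell,X}(T)=\sum_{r=1}^g\mathrm{val}_{\ell-1,X_r}(T_r)+\omega\,\tilde q(T\cap R^\ell),
\end{equation}
where $\omega=\hat W_p$ if $X=K_p$ for a pivot $p$ of level $\ell$, and $\omega=0$ otherwise. Both the last term of~\eqref{eq:recurrence} and $\mathrm{sig}_\ell(T)$ are determined by $\mathrm{ext}(T)$.

We combine the tables of $X_1,\dots,X_g$ one at a time. After $h$ of them we keep, for every attainable vector $\sum_{r\le h}\mathrm{ext}(T_r)$, a choice that minimizes $\sum_{r\le h}\mathrm{val}_{\ell-1,X_r}(T_r)$. There are polynomially many such vectors, and each step tries all pairs of entries from two tables. After step $g$ we add the last term of~\eqref{eq:recurrence} and keep the best set for each signature. This is the table of $X$.

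Finally, $\mathrm{val}_{L+1,\F}(S)=f(S)+\tilde C(S)-W_\emptyset$. We return the best entry of the last table among those with $|S|\le k$. \qed
\end{proof}

\section{Proof of the bound for greedy augmentation}
\label{app:greedy}

\begin{proof}
\textbf{(For Lemma~\ref{lem:greedy})}
Fix a client and an outcome of the failures of all facilities in $\F$. Whatever the client saves when $S^*$ is added to $S$, it saves already when the best single facility of $S^*\setminus S$ is added. Summing over clients and taking expectations, we get for every $S$
\begin{equation}
\label{eq:savings}
\sum_{i\in S^*\setminus S}\bigl(C(S)-C(S\cup\{i\})\bigr)\ge C(S)-C(S\cup S^*)\ge C(S)-C(S^*).
\end{equation}
Take any $\phi>f(S^*)$, and write $x=C(S)-C(S^*)$ for the current set $S$ in step 3. All facilities outside $S$ have positive cost. If $x>0$, then by~\eqref{eq:savings} one of them has ratio at least $x/\phi$.

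Define the concave function
\[
\psi(x)=\begin{cases}x&\text{if }x\le\phi,\\ \phi+\phi\ln(x/\phi)&\text{if }x>\phi.\end{cases}
\]
Suppose that an iteration adds facility $i$ and lowers $x$ by $\Delta$. The ratio $\Delta/f_i$ is at least $\max\{1,x/\phi\}=1/\psi'(x)$. By concavity,
\[
f_i\le\Delta\,\psi'(x)\le\psi(x)-\psi(x-\Delta).
\]
Hence $f(S)+\psi(x)$ never increases. When the loop stops, no ratio exceeds $1$, so $x\le\phi$ and $\psi(x)=x$. The output therefore satisfies
\[
f(S)+C(S)-C(S^*)\le f(S_0)+\psi\bigl(C(S_0)-C(S^*)\bigr).
\]
The tangent to $\psi$ at $\delta\phi$ gives $\psi(x)\le\phi\ln\delta+x/\delta$ for all $x$. Substituting this bound and letting $\phi$ decrease to $f(S^*)$ proves the lemma. \qed
\end{proof}

\end{document}
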